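\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\MS}{\overline{\mathrm{MS}}}
\newcommand{\RI}{\mathrm{RI}}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\bf Even Zeta Values in the Conversion of Quark Mass and Field between the Regularization Invariant and $\MS$ Schemes at Five Loops and to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The factors converting the quark mass and field between the $\RI$ and $\MS$ schemes are known through four loops. We derive a closed formula for their $\zeta_4$ terms which holds at every order of perturbation theory. We also show that $\zeta_2$ never occurs, and that the $\RI$ anomalous dimensions, expressed through a momentum subtraction coupling, are free of $\zeta_4$ at all orders. These results follow from a theorem on massless propagator integrals with any number of loops: through weight four they involve only $1$ and $\zeta_3+\frac32\e\zeta_4$. Previously this had been established up to five loops, by evaluating master integrals. The theorem is unconditional, with weight defined by Hodge theory. In applying it to QCD we adopt the standard period conjecture, which gives the ``$\zeta_4$ term'' of a number its meaning.

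Using in addition the known structure of five-loop master integrals, we obtain explicitly all $\pi$-dependent terms of the five-loop conversion factors. Their $\pi$-free parts are not computed.
\end{abstract}

\section{Introduction}

Lattice simulations deliver quark masses in schemes whose conditions can be imposed non-perturbatively, such as the Regularization Invariant schemes $\RI$ and $\RI'$ \cite{RI}. Phenomenology works with $\MS$ masses. The factor linking the two is available only as a series in $\alpha_s$.

Its two-loop term was found in \cite{FL}. Chetyrkin and R\'etey \cite{CR} computed the three-loop factors for the mass and the field, and from them the four-loop $\RI$ and $\RI'$ anomalous dimensions. To our knowledge the best present results are the four-loop factors and five-loop anomalous dimensions of Gracey \cite{Gracey}, which build on \cite{RUVV}.

The authors of \cite{CR} noticed that $\zeta_4$, present in the conversion factors and in the $\MS$ anomalous dimensions, drops out of the $\RI$ ones. They left the reason open. At low orders it is now understood. Massless propagator integrals (p-integrals) contain even zetas only through ``hatted'' combinations such as $\hat\zeta_3=\zeta_3+\frac32\e\zeta_4+\dots$. This was found by explicit evaluation at three \cite{Broadhurst}, four \cite{BC10} and five \cite{GGPP} loops, and is known to all orders for integrals that reduce to $\Gamma$-functions \cite{KT}. Following the observations of \cite{JMDV}, Baikov and Chetyrkin \cite{BC18,BC19} proved a ``no-$\pi$ theorem'' at any loop order for which such a representation exists.

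Beyond five loops its existence has remained an assumption. The predictions of \cite{BC19,VKKL} at higher orders rest on deep expansions of four-loop integrals. The assumption is not a formality, since the representation is found to fail at weight twelve \cite{BC19,VKKL}.

Here we prove it through weight four for all loop orders. This gives the $\zeta_4$ terms of the conversion factors at every order, Eq.~(\ref{main}), and answers the question of \cite{CR} at every order. We also give the $\pi$-dependent terms of the five-loop factors, Eqs.~(\ref{m5}) and (\ref{q5}).

The proof owes its main idea to Brown's small graphs principle \cite{Brown}, according to which periods of low weight should come from graphs with few lines (see also \cite{PS}). Brown proved a weaker form of the principle, settled the case of weight one, and pointed to the absence of $\zeta_2$ as an expected consequence. We implement the principle by regulating every line analytically and showing that terms of low weight are fixed by their poles. In this respect the argument resembles the glue-and-cut method \cite{BC10}. Motivic treatments of expansions in regulators appear in \cite{BD} and in work on Mellin transforms announced by Brown, Dupont, Fres\'an and Tapu\v{s}kovi\'c.

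Section 2 fixes the notation and the meaning of weight. Section 3 contains the theorem on p-integrals. Section 4 applies it to the conversion functions and anomalous dimensions, and Section 5 concludes. Two small graphs needing separate treatment are dealt with in the Appendix.

\section{Conversion functions and transcendental weight}

\subsection{Generalities}

We work in Landau gauge and in $4-2\e$ dimensions, with the $\MS$ coupling $a=\alpha_s/(4\pi)$. Let $\Sigma_V$ and $\Sigma_S$ be the vector and scalar parts of the $\MS$ quark self-energy in the massless limit. With the conventions of \cite{CR}, $m=C_m m^{\RI}$ and $\psi=\sqrt{C_2}\,\psi^{\RI}$, where
\begin{equation}
C_2^{-1}=1+\Sigma_V+\frac{\kappa}{2}\,q^2\frac{\partial\Sigma_V}{\partial q^2},
\qquad
C_m=\frac{C_2^{-1}}{1-\Sigma_S},
\qquad q^2=-\mu^2 .
\end{equation}
Here $\kappa=1$ for $\RI$ and $\kappa=0$ for $\RI'$. Everything below holds for both schemes.

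Let $C$ be either factor and $\gamma$ its $\MS$ anomalous dimension. We write
\[
\mu^2\frac{da}{d\mu^2}=-\e a+\beta,\qquad
\beta=-a\,b=-a\sum_{L\ge1}b_La^L,\qquad
\gamma=-g=-\sum_{L\ge1}g_La^L .
\]
Thus $b_1=11-\frac23n_f$, and $g_1=4$ for the mass. Multiplicative renormalization means that
\begin{equation}
f\equiv\ln C=\sum_{L\ge1} f_La^L=z+B(u),\qquad B(u)=\sum_{L\ge1}B_L(\e)\,e^{Lu}.
\label{bare}
\end{equation}
The $B_L$ are polynomials in p-integrals with coefficients rational in $\e$, and $e^u$ is the bare coupling in units of $\mu$. The counterterms $z$ and $u-\ln a$ are pure poles:
\begin{equation}
a\,\partial_a u=\frac{\e}{\e+b},\qquad a\,\partial_a z=\frac{g}{\e+b}.
\label{poles}
\end{equation}
We use the loop measure $\Gamma(1-\e)\,d^dk/\pi^{d/2}$. It differs from the $\MS$ measure by a factor $1+O(\e^2)$, which affects neither counterterms nor limits at $\e=0$. The $\RI$ anomalous dimension is
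\begin{equation}
\gamma^{\RI}=\gamma-\beta\,\partial_af=\lim_{\e\to0}\e B'(u).
\label{gRI}
\end{equation}

We also need the Taylor (minimal MOM) coupling $a_T$ \cite{mMOM}. It is $a$ times the gluon dressing function times the square of the ghost dressing function, at $q^2=-\mu^2$. The ghost-gluon vertex needs no counterterm in Landau gauge, so $\ln a_T$ has the form $u+B_T(u)$, with $B_T$ of the same type as $B$.

\subsection{The weight of a period}

Expansion coefficients of p-integrals are periods, that is, pairings $\langle c,\omega\rangle$ of a rational cycle with an algebraic cohomology class. The cohomology carries a mixed Hodge structure. Over $\mathbb C$ this has Deligne's canonical splitting $\bigoplus I^{p,q}$, which is respected by morphisms and tensor products \cite{Hodge}.

We assign to $I^{p,q}$ the weight $(p+q)/2$, {\em half} the usual Hodge weight. Then $\mathbb Q(-k)$ has weight $k$. Splitting $\omega$ splits the period,
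\[
X=\sum_{k\in\frac12\mathbb Z}X^{[k]},\qquad\text{and we put}\qquad X_t=\sum_k t^kX^{[k]} .
\]
The map $X\mapsto X_t$ respects sums and products. On multiple zeta values it is the familiar grading, with $\pi$ of weight 1 and $\zeta_k$ of weight $k$ \cite{Notes}. It applies equally to the more exotic constants of high loop orders.

This decomposition belongs to a representation $\langle c,\omega\rangle$. That it depends only on the {\em number} $X$ follows from Grothendieck's period conjecture. Some such assumption is implicit whenever one speaks of the $\zeta_4$ term of a result, because even the linear independence of $1,\zeta_3,\zeta_4$ over $\mathbb Q$ is unproved. Section 3 and the Appendix do not use the conjecture. We adopt it in Section 4, where it guarantees that poles cancel weight by weight.

\section{Massless propagators at any number of loops}

We call a series $F$ in the regulators {\em hatted} if
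\begin{equation}
F_t=F^{[0]}+s\,t^3\left(\zeta_3+\tfrac32\,t\,\e\,\zeta_4\right)+(\text{terms } t^k \text{ with } k>4)
\label{hat}
\end{equation}
for some $t$-independent series $s$. Sums and products of hatted series are hatted, and so are their multiples by $t$-independent series.

\medskip\noindent
{\bf Theorem.} {\em Every dimensionally regulated p-integral with integer indices and a polynomial numerator, taken at unit Euclidean momentum with the measure of Section 2.1, is hatted.}

\subsection{Parametric integrals}

Let $G$ be a graph with $N$ lines, $h$ loops and Kirchhoff polynomial $\Psi_G$. We call $G$ a {\em block} if it is a single line (possibly a self-loop), or if any two of its lines lie on a common cycle. Give each line a regulator $x_e$, subject to $\sum_ex_e+h\e=0$. Let $R_G$ be the ring of complex power series in $\e$ and the $x_e$ with this relation. Put
\[
U_G=\Big\{\alpha\in\mathbb P^{N-1}:\ \Psi_G\prod_e\alpha_e\ne0\Big\},\qquad
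\tau_G=\Psi_G^{\,\e}\prod_e\alpha_e^{x_e}.
\]
For an algebraic $(N-1)$-form $\omega$ on $U_G$ define
\begin{equation}
I_G(\omega)=\int_{\alpha_e>0}\tau_G\,\omega,\qquad
J_G(\omega)=\frac{\Gamma(1-\e)^h}{\prod_e\Gamma(1+x_e)}\,I_G(\omega).
\label{J}
\end{equation}

We use the following known facts \cite{Mellin}. For a block, each monomial term of the integral converges on a non-empty open set of regulators and continues meromorphically. Near the origin the only singularities are simple poles on the distinct hyperplanes
\[
\ell_S\equiv\sum_{e\in S}x_e+h_S\,\e=0 .
\]
Here $S$ runs over the non-empty proper subgraphs for which both $S$ and $G/S$ are blocks. They label the facets of the Newton polytope of $\Psi_G$.

Modulo any power of the maximal ideal of $R_G$, the connection $d+d\ln\tau_G$ is the logarithmic variation of mixed Hodge structure attached to the units $\alpha_e/\alpha_N$ and $\Psi_G/\alpha_N^h$. It is unipotent and admissible, and each regulator has weight $-1$. Its cohomology therefore carries a mixed Hodge structure, for which pull-back, K\"unneth and residue maps are morphisms \cite{Hodge}.

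Let $H_G$ be the inverse limit of this cohomology in degree $N-1$. It is the $R_G$-module of forms modulo integration by parts, and $I_G$ is $R_G$-linear on it. As $U_G$ is affine, $N-1$ is the top degree, so setting the regulators to zero turns $H_G$ into $H^{N-1}(U_G)$. Lifting a homogeneous basis gives:

\medskip\noindent
(A) {\em $H_G$ is generated over $R_G$ by finitely many homogeneous classes, whose weights are those of $H^{N-1}(U_G)$.}
\medskip

After multiplication by factors $e^{2\pi i\ell}-1$, with $\ell$ integral linear forms, the integration region can be replaced by a closed Pochhammer cycle. The rational structure on such cycles is that of series in $2\pi ix_e$ and $2\pi i\e$. So the expansion coefficients of $I_G(\omega)$ are periods, and if $\omega$ has weight $w$, its terms of degree $j$ in the regulators have weight $w+j$. In the prefactor of (\ref{J}) Euler's constant cancels and weight equals degree. Hence
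\begin{equation}
J_{G,t}(\omega)(x,\e)=t^w\,J_G(\omega)(tx,t\e)\qquad\text{for $\omega$ of weight $w$},
\label{Jt}
\end{equation}
and $J_{G,t}$ is again $R_G$-linear. We shall prove that $J_G(\omega)$ is hatted for every block $G$ and every $\omega\in H_G$.

\subsection{Residues}

Fix a pole $\ell_S=0$ and scale the $\alpha_e$, $e\in S$, by $\lambda$. The standard factorization
\[
\Psi_G=\lambda^{h_S}\left(\Psi_S\Psi_{G/S}+O(\lambda)\right)
\]
gives $\tau_G=\lambda^{\ell_S}\tilde\tau$, with $\tilde\tau=\tau_S\tau_{G/S}$ at $\lambda=0$. Adding the divisor $\{\lambda=0\}=U_S\times U_{G/S}$ to $U_G$ produces a smooth variety. Modulo $\ell_S$ the connection extends to it. We obtain a residue morphism
\[
\rho_S:\ H_G/\ell_SH_G\longrightarrow H_S\,\widehat\otimes_{\mathbb C[[\e]]}\,H_{G/S},
\]
which lowers weights by one. On forms, it takes the coefficient of $\tau_S\tau_{G/S}\,d\lambda/\lambda$ in the Laurent expansion of $\tilde\tau\omega$.

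The same operation gives the analytic residue. Indeed, choose the regulators on $\ell_S=0$ so that all other convergence conditions hold with a wide margin. Then only the region $\lambda\to0$ diverges, and $\int_0\lambda^{\ell_S+j-1}d\lambda$ is singular at $\ell_S=0$ only for $j=0$. The result extends along the hyperplane by continuation.

The prefactor in (\ref{J}) factorizes too. In (\ref{Jt}) the pole supplies a factor $t^{-1}$, which matches the drop in weight. Thus
\begin{equation}
\ell_S\,J_{G,t}(\omega)\Big|_{\ell_S=0}=\pm\left(J_{S,t}\otimes J_{G/S,t}\right)(\rho_S\omega).
\label{res}
\end{equation}

\subsection{Lines in series and in parallel}

Suppose lines 1 and 2 meet at a two-valent vertex, or join the same two vertices. Replacing them by one line, with variables $\alpha'$ and $x'$, gives a block $G'$. The substitutions
\[
\begin{array}{lllll}
 & \alpha_1 & \alpha_2 & x' & (p_1,p_2)\\[2pt]
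\text{series:} & y\alpha' & (1-y)\alpha' & x_1+x_2 & (x_1,\,x_2)\\
\text{parallel:} & \alpha'/y & \alpha'/(1-y) & x_1+x_2+\e & (-x_1-\e,\,-x_2-\e)
\end{array}
\]
define a morphism $U_{G'}\times Y\to U_G$, where $Y=\mathbb P^1\setminus\{0,1,\infty\}$. It matches the integration regions and turns $\tau_G$ into $\tau_{G'}\,y^{p_1}(1-y)^{p_2}$.

The twisted cohomology of $Y$ is generated by $dy/y$ and $dy/(1-y)$. These classes are homogeneous of weight one, because they lie in $F^1$ of a mixed Tate structure whose weights do not exceed one. Their integrals are $1/p_1$ and $1/p_2$ times $\Gamma(1+p_1)\Gamma(1+p_2)/\Gamma(1+p_1+p_2)$.

By the K\"unneth formula, $J_{G,t}(\omega)$ is therefore a combination, with $t$-independent coefficients, of terms $M(tx,t\e)\,J_{G',t}(\omega')$. Here $M$ is this ratio of $\Gamma$-functions times the ratio of the prefactors (\ref{J}). In the series case $M=1$. In the parallel case
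\[
M=\prod_{i=1}^4\frac{\Gamma(1-\frac\e2-\eta_i)}{\Gamma(1-\frac\e2+\eta_i)},\qquad
\eta=\left(x_1+\tfrac\e2,\ x_2+\tfrac\e2,\ -x_1-x_2-\tfrac{3\e}2,\ \tfrac\e2\right).
\]
The logarithm of each factor is odd in $\eta_i$, and $\sum_i\eta_i=0$. Hence
\begin{equation}
\ln M=\tfrac23\left(\zeta_3+\tfrac32\e\zeta_4\right)\sum_i\eta_i^3+(\text{degree}\ge5).
\end{equation}
So $M$ is hatted, and the claim for $G'$ implies the claim for $G$.

\subsection{Induction on the number of lines}

The remaining graphs are controlled by a bound on weights.

\medskip\noindent
(B) {\em If a block with $N>1$ has no two-valent vertex and no parallel lines, all weights of $H^{N-1}(U_G)$ exceed $4$.}
\medskip

For a smooth variety the weights of $H^n$ are at least $n/2$, and the part of weight $n/2$ is the image of the cohomology of any smooth compactification \cite{Hodge}. On the complement of a hypersurface in $\mathbb P^n$ the hyperplane class vanishes, so for $n\ge1$ that image is zero. Therefore
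\begin{equation}
H^n(\mathbb P^n\setminus\text{hypersurface})\ \text{ has weights}\ \ge(n+1)/2 .
\label{bound}
\end{equation}
This proves (B) for $N\ge9$. A simple graph with at most eight lines and all valences at least three has at most five vertices. It is either the tetrahedron or the wheel with four spokes. For these two graphs (B) is proved in the Appendix.

Now use induction on $N$. For $N=1$, $U_G$ is a point and $J_{G,t}(1)=1$. If $G$ has lines in series or in parallel, apply Section 3.3. Otherwise, by (A) and (B), it suffices to consider a homogeneous $\omega$ of weight $w>4$. Property (\ref{hat}) requires the vanishing of
\[
\delta_k=J_G(\omega)^{[k]}\quad(k<4,\ k\ne0,3),\qquad
\delta_4=J_G(\omega)^{[4]}-\frac{3\zeta_4}{2\zeta_3}\,\e\,J_G(\omega)^{[3]} .
\]
By (\ref{Jt}), each $\delta_k$ is a homogeneous rational function of degree $k-w<0$, with at most simple poles at the $\ell_S=0$. By (\ref{res}) and the induction hypothesis, all its residues vanish. So $\delta_k$ is a polynomial. Having negative degree, it is zero. This completes the induction.

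\subsection{Return to dimensional regularization}

A p-integral with a numerator is a combination, with coefficients rational in $\e$, of scalar p-integrals with integer indices $\nu_e\ge1$ in dimensions $2j-2\e$, $j\ge2$ \cite{Tarasov}. Let $P$ be one of these, with $L$ loops, and shift its indices to $\nu_e+x_e$.

Join the two external vertices by a new line 0 to form a graph $G$ with $h=L+1$. If $G$ is not a block, $P$ is scaleless and vanishes. Otherwise $\Psi_G=\alpha_0\mathcal U+\mathcal F$, where $\mathcal U$ and $\mathcal F$ are the Symanzik polynomials of $P$. Integrating over $\alpha_0$ and comparing with the usual parametric representation gives
\[
P=\frac{\Gamma(j-\e)}{\Gamma(1-\e)}\prod_{e\in G}\frac{\Gamma(1+x_e)}{\Gamma(\nu_e+x_e)}\ J_G(\omega),
\qquad
\omega=\frac{\prod_{e}\alpha_e^{\nu_e-1}}{\Psi_G^{\,j}}\,\Omega .
\]
Here $\Omega$ is the projective volume form and $\nu_0=hj-\sum_{e\ne0}\nu_e$. The factor in front of $J_G$ is rational and regular at the origin.

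It remains to set $x_e=0$ for $e\neq0$, so that $x_0=-h\e$. Then $\ell_S=-h_{G/S}\,\e\neq0$ if $S$ contains line 0, and $\ell_S=h_S\e$ otherwise. The latter vanishes only when $S$ is a single line $e\ne0$. But $\omega$ is regular along $\alpha_e=0$, so $\rho_S\omega=0$. By (\ref{res}), no weight component has a pole there. The restriction can thus be made in (\ref{hat}) term by term, and the Theorem is proved.

\section{$\RI$ scheme versus $\MS$ scheme}

\subsection{All-order conversion functions}

Consider series whose components of weight at most four have weight 0, 3 or 4:
\[
X=X^{[0]}+\zeta_3X^{\zeta_3}+\zeta_4X^{\zeta_4}+(\text{weight}>4).
\]
They form a ring, closed under taking pole parts. By the Theorem it contains the coefficients of $B$ and $B_T$. Order by order in $a$, it then contains $u-\ln a$, $z$ and $f$. In particular, $\zeta_2$ never occurs in $C$, $\beta$, $\gamma$ or $\gamma^{\RI}$.

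On this ring define
\[
\D X=X^{\zeta_4}-\tfrac32\,\e\,X^{\zeta_3}.
\]
It obeys $\D(XY)=X^{[0]}\D Y+Y^{[0]}\D X$. The Theorem says that it annihilates the coefficients of $B$ and $B_T$. Apply $\D$ and $\partial_a$ to (\ref{bare}) and eliminate $B'$:
\begin{equation}
\D f-v\,\partial_af^{[0]}=\D z-v\,\partial_az^{[0]},\qquad v\equiv\frac{\D u}{\partial_au^{[0]}} .
\label{split}
\end{equation}

Since $u-\ln a$ is a pure pole, $v$ contains no positive powers of $\e$. The same steps applied to $\ln a_T$ give $v=\D\ln a_T/\partial_a(\ln a_T)^{[0]}$, which contains no negative powers. So $v$ is independent of $\e$, and can be read off from the simple pole of $u$ in (\ref{poles}):
\begin{equation}
v(a)=\frac32\sum_{L}\frac{b_L^{\zeta_3}}{L}\,a^{L+1}.
\label{v}
\end{equation}

Now the left side of (\ref{split}) has no negative powers of $\e$, and the right side has no positive powers. Both sides equal the $\e^0$ term on the right, which comes from the simple pole of $z$. At $\e=0$ we obtain, to all orders in $a$,
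\begin{equation}
\boxed{\ (\ln C)^{\zeta_4}=-\frac32\sum_L\frac{g_L^{\zeta_3}}{L}\,a^L+v(a)\,\partial_a(\ln C)^{[0]}\ }
\label{main}
\end{equation}
The gauge group is arbitrary. In QCD the sum (\ref{v}) starts at $L=4$, with \cite{beta4}
\[
b_4^{\zeta_3}=3564-\tfrac{6508}{27}\,n_f+\tfrac{6472}{81}\,n_f^2 .
\]
So the $L$-loop $\zeta_4$ term of $\ln C$ requires, besides the $\MS$ renormalization group functions, only the weight-zero part of $C$ through $L-4$ loops.

Products with odd zetas are covered as well. An element $\varphi$ of the unipotent Galois group of periods acts by $\langle c,\omega\rangle\mapsto\langle c,\varphi\omega\rangle$ \cite{Notes}. It fixes $\pi$ and shifts $\zeta_3,\zeta_5,\dots$ by constants, which can be chosen freely. It acts $R_G$-linearly on $H_G$, and multiplies the prefactor in (\ref{J}) by a series with coefficients of weight zero. Hence $\varphi J_G(\omega)=J_G(\omega')$ for some $\omega'\in H_G$, and our relations survive arbitrary shifts of the odd zetas.

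For coefficients that are polynomials in single zetas, one may therefore read $X^{[0]}$ as $X|_{\pi=0}$, $X^{\zeta_3}$ as its derivative with respect to $\zeta_3$, and $X^{\zeta_4}$ as the whole polynomial in odd zetas multiplying $\zeta_4$. The polynomial multiplying $\zeta_2$ vanishes.

\subsection{All-order quark anomalous dimensions}

The function $\e B'(u)$ has the form (\ref{bare}) with $z=0$. So (\ref{gRI}) and (\ref{split}) give
\begin{equation}
(\gamma^{\RI})^{\zeta_4}=v(a)\,\partial_a(\gamma^{\RI})^{[0]} .
\label{gz4}
\end{equation}
Alternatively, eliminate $u$ in favour of $a_T$. The coefficients of $\e B'$ as a series in $a_T$ are finite at $\e=0$ and are annihilated by $\D$. Their $\zeta_4$ parts therefore vanish in the limit:

\medskip\noindent
{\em Expressed through $a_T$, the $\RI$ and $\RI'$ anomalous dimensions of the quark mass and field contain neither $\zeta_2$ nor $\zeta_4$ at any order.}
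\medskip

With the $\MS$ coupling, $v=O(a^5)$ accounts for the four-loop cancellation seen in \cite{CR}. Eq.~(\ref{gz4}) also shows where it stops:
\[
(\gamma_m^{\RI})^{\zeta_4}=-\tfrac32\,b_4^{\zeta_3}a^5+O(a^6),\qquad
(\gamma_2^{\RI})^{\zeta_4}=-\left(\tfrac{67}{4}-n_f\right)b_4^{\zeta_3}a^6+O(a^7).
\]
The five-loop quark field result of \cite{Gracey} is indeed free of $\zeta_4$. The same equation applies to the ghost anomalous dimension $-\frac94a+\dots$ of that paper. It gives the five-loop term $\left(-\frac{24057}{8}+\frac{1627}{8}n_f-\frac{809}{12}n_f^2\right)\zeta_4$, as found there.

Eq.~(\ref{gz4}) holds equally for $\beta\,\partial_a\ln a_T$. Combining it with $(\ln a_T)^{\zeta_4}=v\,\partial_a(\ln a_T)^{[0]}$, and then inserting (\ref{main}) in (\ref{gRI}), we find for the $\MS$ functions
\begin{equation}
\beta^{\zeta_4}=v\,\partial_a\beta^{[0]}-\beta^{[0]}\partial_av,\qquad
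\gamma^{\zeta_4}=v\,\partial_a\gamma^{[0]}+\frac{3}{2a}\,\beta^{[0]}\gamma^{\zeta_3}.
\end{equation}
Their expansions are the $\zeta_4$ relations of \cite{BC18,BC19}. These now hold at every order without assuming a hatted representation.

\subsection{Five-loop conversion functions}

At five loops the other even zetas can be included by the method of \cite{BC18}. The input is the result of \cite{GGPP}, in the form given in \cite{BC19}. For $L\le5$, every $L$-loop p-integral is, through order $\e^{5-L}$, a polynomial over $\mathbb Q[\e,1/\e]$ in $\zeta_9$ and
\begin{align*}
\hat\zeta_3&=\zeta_3+\tfrac32\e\zeta_4-\tfrac52\e^3\zeta_6+O(\e^5), &
\hat\zeta_5&=\zeta_5+\tfrac52\e\zeta_6+O(\e^3),\\
\hat\zeta_7&=\zeta_7+\tfrac72\e\zeta_8+O(\e^3), &
\hat\zeta_{5,3}&=\zeta_{5,3}-\tfrac{29}{12}\zeta_8+O(\e).
\end{align*}
As in \cite{BC19}, the combination $\zeta_{5,3}-\frac{29}{12}\zeta_8$ counts as $\pi$-free. Let $X^\circ$ be $X$ at $\pi=0$, let $X^\pi=X-X^\circ$, and let $\hat X$ be $X^\circ$ with hats put on all generators. Then $\hat B=B$, and $\hat f=f^\circ$ at $\e=0$. So $f^\pi$ is the $\e^0$ term of
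\[
f-\hat f=(z-\hat z)+B(u)-B(\hat u).
\]

Through four loops the only irrational constant in $b$ is the $\zeta_3$ of $b_4$. Hence
\[
u-\hat u=\left(\tfrac38\zeta_4b_4^{\zeta_3}+O(\e^2)\right)a^4+O(a^5).
\]
This multiplies $B'=(-g_1/\e+f_1+O(\e))\,a+O(a^2)$.

The counterterm $z$ has no $\e^0$ term. For $\hat z$, expand (\ref{poles}) as $a\,\partial_az=g/\e-gb/\e^2+gb^2/\e^3-\dots$ through order $a^5$. The simple pole contributes $\Delta g$, where
\[
\Delta=\tfrac32\zeta_4\,\partial_{\zeta_3}+\tfrac52\zeta_6\,\partial_{\zeta_5}+\tfrac72\zeta_8\,\partial_{\zeta_7}.
\]
The double pole of $z^\circ$ is linear in $\zeta_3$ and $\zeta_5$, whose hatted forms have no $\e^2$ term, so it contributes nothing. In the triple pole only $g_3b_1^2$ contains a zeta value. Higher poles are rational. Altogether,
\begin{equation}
f^\pi=-\sum_{L=3}^5\frac{\Delta g_L}{L}\,a^L
+\left(\tfrac38\,\zeta_4\,f_1b_4^{\zeta_3}+\tfrac12\,\zeta_6\,b_1^2g_3^{\zeta_3}\right)a^5+O(a^6).
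\label{five}
\end{equation}
Its $\zeta_4$ and $\zeta_3\zeta_4$ terms agree with (\ref{main}), and so do not depend on \cite{GGPP}. The factor itself follows from $C^\pi=C^\circ f^\pi+O(a^6)$.

At three and four loops this reproduces the even zetas of \cite{CR,Gracey}. For example, it gives for the $a^4$ coefficient of $C_m^\pi$
\[
\left(-\tfrac{16960}{9}+\tfrac{11542}{9}n_f-\tfrac{100}{3}n_f^2-\tfrac89n_f^3\right)\zeta_4+\left(5500-\tfrac{11500}{9}n_f\right)\zeta_6 ,
\]
in agreement with Eq.~(4.7) of \cite{Gracey}.

For the mass, $f_1=-\frac{16}{3}$ and $g_3^{\zeta_3}=-\frac{160}{3}n_f$, and $g_5$ is given in \cite{BCK}. For SU(3), in both the $\RI$ and the $\RI'$ scheme, the coefficient of $a^5$ is
\begin{align}
(\ln C_m)_5^\pi={}&\zeta_4\Big[-\frac{26088073}{405}+\frac{6334088}{135}n_f-\frac{1070132}{405}n_f^2
-\frac{6424}{135}n_f^3+\frac{32}{81}n_f^4\Big]\nonumber\\
&+\zeta_3\zeta_4\Big[-58080+\frac{15136}{3}n_f-\frac{9280}{9}n_f^2\Big]\nonumber\\
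&+\zeta_6\Big[\frac{115878580}{243}-\frac{25722170}{243}n_f+\frac{163700}{81}n_f^2+\frac{2240}{27}n_f^3\Big]\nonumber\\
&+\zeta_8\Big[-288904+\frac{1274000}{27}n_f\Big].
\label{m5}
\end{align}

For the field, $f_1=0$ and $g_3^{\zeta_3}=-\frac{79}{2}$. By (\ref{gRI}), the Landau gauge coefficient is $g_5=g_5^{\RI'}+4b_1f_4+3b_2f_3+2b_3f_2$. We take $g_5^{\RI'}$ and $f_2,f_3,f_4$ from $\gamma_\psi^{\RI'}$ and $C_\psi$ in Section 3 of \cite{Gracey}. Again in both schemes,
\begin{align}
(\ln C_2)_5^\pi={}&\zeta_4\Big[\frac{161381953}{11520}+\frac{157885211}{38880}n_f-\frac{55162}{81}n_f^2
+\frac{656}{135}n_f^3+\frac{32}{135}n_f^4\Big]\nonumber\\
&+\zeta_3\zeta_4\Big[-\frac{64558441}{17280}-\frac{4989469}{3240}n_f+\frac{128}{15}n_f^2\Big]\nonumber\\
&+\zeta_6\Big[\frac{428863741}{7776}+\frac{30608183}{11664}n_f+\frac{2747}{27}n_f^2\Big]\nonumber\\
&+\zeta_8\Big[-\frac{13398484001}{276480}-\frac{5779109}{540}n_f+\frac{9261}{20}n_f^2\Big].
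\label{q5}
\end{align}

\section{Conclusions}

We have proved that, through weight four, massless propagator integrals of any loop order involve only $1$ and $\zeta_3+\frac32\e\zeta_4$. The only integral evaluated in the proof is Euler's beta function. As a result, the $\zeta_4$ terms of the $\RI$ and $\RI'$ conversion factors are given at all orders by (\ref{main}). The cancellation noticed in \cite{CR} persists at all orders once the coupling is also defined by momentum subtraction.

At five loops we have given all $\pi$-dependent terms of both conversion factors. They are exact checks for a future complete calculation. They are not a numerical estimate of the five-loop correction, whose $\pi$-free part remains unknown.

Extending the all-order argument to $\zeta_6$ would require control of graphs with up to twelve lines. We have not done this.

\appendix
\section{The wheel with four spokes and the tetrahedron}

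We prove (B) for these two graphs. All cohomology has rational coefficients. Put $n=N-1$ and $V_G=\mathbb P^n\setminus\{\Psi_G=0\}$. Then $U_G$ is the complement in $V_G$ of the coordinate hyperplanes. Those labelled by a set $F$ of $p$ lines intersect in $V_{G/F}$ if $F$ is a forest, and have empty intersection otherwise.

The residue spectral sequence builds $H^n(U_G)$ from subquotients of
\begin{equation}
H^{n-p}(V_{G/F})(-p),
\label{ss}
\end{equation}
and its first differential is the Gysin map. By (\ref{bound}), the weights of (\ref{ss}) are at least $(N+p)/2$.

\paragraph{The wheel with four spokes.} Here $N=8$, so only $p=0$ needs attention. Bloch, Esnault and Kreimer \cite{BEK} proved that $H^{2k-1}(V_G)=\mathbb Q(3-2k)$ for the wheel with $k$ spokes. For $k=4$ the weight is 5.

\paragraph{The tetrahedron, $p=0$ and $p=1$.} Here $N=6$, so we must examine $p\le2$. In suitable linear coordinates $\Psi_G$ is the determinant of a general symmetric $3\times3$ matrix, and any chosen $\alpha_e$ is an off-diagonal entry up to sign. On $V'=V_G\setminus\{\alpha_e=0\}$ normalize that entry to 1:
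\[
\Psi_G=(m_1m_2-1)m_3-m_1y_2^2+2y_1y_2-m_2y_1^2 .
\]
Where $m_1m_2\ne1$, use $\Psi_G$ as a coordinate in place of $m_3$. This part of $V'$ is a smooth affine surface times $\mathbb A^2\times\mathbb G_m$. Its compactly supported cohomology vanishes below degree 7. Where $m_1m_2=1$, we have $\Psi_G=-(m_1y_2-y_1)^2/m_1$. This part is $\mathbb G_m^2\times\mathbb A^2$, with no compactly supported cohomology below degree 6.

Hence $H_c^5(V')=0$, and $H^5(V')=0$ by duality. The map $H^5(V_G)\to H^5(U_G)$ factors through this group, so $p=0$ contributes nothing. Neither does $p=1$, by the exact sequence
\[
H^5(V')\to H^4(V_{G/e})(-1)\to H^6(V_G)=0 .
\]

\paragraph{The tetrahedron, $p=2$.} If the two lines of $F$ are adjacent, $V_{G/F}$ is the complement in $\mathbb A^3$ of a quadric cone. Its $H^3$ is dual to $H^2_c$ of the cone. This vanishes, since the cone is $\mathbb A^2/\{\pm1\}$.

If the two lines are disjoint, $V_{G/F}$ is the complement in $\mathbb P^3$ of the Cayley cubic
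\[
Z:\quad \alpha_1\alpha_2\alpha_3+\alpha_1\alpha_2\alpha_4+\alpha_1\alpha_3\alpha_4+\alpha_2\alpha_3\alpha_4=0 .
\]
A spanning tree of $G$ contains at most one pair of disjoint lines. So the first differential acts on each such $F$ separately. What survives of $H^3(V_{G/F})$ is the cokernel of the Gysin maps from the four coordinate planes. It is dual to the kernel of the restriction
\[
H^2(Z)/H^2(\mathbb P^3)\longrightarrow\bigoplus_{i=1}^4H^2(Z\cap\{\alpha_i=0\})/H^2(\mathbb P^2).
\]
Each plane meets $Z$ in three of the six coordinate lines, and any two planes share a line. A class in the kernel thus has equal degrees on all six lines. After subtracting a multiple of the hyperplane class, it vanishes on their union $E$, and so comes from $H^2_c(Z\setminus E)$.

In the variables $1/\alpha_i$, $Z\setminus E$ is a projective plane with four general lines removed, and its $H^2_c$ has weight zero. By duality the cokernel has weight 3, or 5 after the twist in (\ref{ss}). This proves (B).

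\begin{thebibliography}{99}
\bibitem{RI} G.~Martinelli, C.~Pittori, C.T.~Sachrajda, M.~Testa and A.~Vladikas, Nucl.\ Phys.\ B 445 (1995) 81.
\bibitem{FL} E.~Franco and V.~Lubicz, Nucl.\ Phys.\ B 531 (1998) 641.
\bibitem{CR} K.G.~Chetyrkin and A.~R\'etey, Nucl.\ Phys.\ B 583 (2000) 3, hep-ph/9910332.
\bibitem{Gracey} J.A.~Gracey, arXiv:2210.12420.
\bibitem{RUVV} B.~Ruijl, T.~Ueda, J.A.M.~Vermaseren and A.~Vogt, arXiv:1703.08532.
\bibitem{Broadhurst} D.J.~Broadhurst, hep-th/9909185.
\bibitem{BC10} P.A.~Baikov and K.G.~Chetyrkin, Nucl.\ Phys.\ B 837 (2010) 186.
\bibitem{GGPP} A.~Georgoudis, V.~Gon\c{c}alves, E.~Panzer and R.~Pereira, arXiv:1802.00803; the same authors with A.V.~Smirnov and V.A.~Smirnov, JHEP 09 (2021) 098, arXiv:2104.08272.
\bibitem{KT} A.V.~Kotikov and S.~Teber, Phys.\ Rev.\ D 100 (2019) 105017.
\bibitem{JMDV} M.~Jamin and R.~Miravitllas, Phys.\ Lett.\ B 779 (2018) 452; J.~Davies and A.~Vogt, Phys.\ Lett.\ B 776 (2018) 189.
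\bibitem{BC18} P.A.~Baikov and K.G.~Chetyrkin, arXiv:1804.10088.
\bibitem{BC19} P.A.~Baikov and K.G.~Chetyrkin, arXiv:1908.03012.
\bibitem{VKKL} N.~Volchanskiy, A.V.~Kotikov, I.A.~Kotikov and R.N.~Lee, arXiv:2611.37308.
\bibitem{Brown} F.~Brown, {\it Feynman amplitudes, coaction principle, and cosmic Galois group}, arXiv:1512.06409.
\bibitem{PS} E.~Panzer and O.~Schnetz, arXiv:1603.04289.
\bibitem{BD} F.~Brown and C.~Dupont, arXiv:1907.06603.
\bibitem{mMOM} J.C.~Taylor, Nucl.\ Phys.\ B 33 (1971) 436; L.~von Smekal, K.~Maltman and A.~Sternbeck, Phys.\ Lett.\ B 681 (2009) 336.
\bibitem{Hodge} P.~Deligne, Publ.\ Math.\ IH\'ES 40 (1971) 5; M.~Saito, Publ.\ RIMS 26 (1990) 221; C.~Peters and J.~Steenbrink, {\it Mixed Hodge Structures}, Springer, 2008.
\bibitem{Notes} F.~Brown, {\it Notes on motivic periods}, arXiv:1512.06410.
\bibitem{Mellin} E.R.~Speer, Ann.\ Inst.\ H.\ Poincar\'e A 23 (1975) 1; C.~Berkesch, J.~Forsg{\aa}rd and M.~Passare, Michigan Math.\ J.\ 63 (2014) 101; K.~Schultka, arXiv:1806.01086; E.~Panzer, arXiv:1908.09820.
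\bibitem{Tarasov} O.V.~Tarasov, Phys.\ Rev.\ D 54 (1996) 6479.
\bibitem{beta4} T.~van Ritbergen, J.A.M.~Vermaseren and S.A.~Larin, Phys.\ Lett.\ B 400 (1997) 379.
\bibitem{BCK} P.A.~Baikov, K.G.~Chetyrkin and J.H.~K\"uhn, arXiv:1402.6611.
\bibitem{BEK} S.~Bloch, H.~Esnault and D.~Kreimer, Commun.\ Math.\ Phys.\ 267 (2006) 181.
\end{thebibliography}

\end{document}
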